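\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,microtype}
\usepackage[margin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}

\title{\textbf{Clustered 3-Colouring\\ by Breadth-First Search}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dujmovi\'c, Esperet, Morin, Walczak and Wood showed that a graph of maximum degree $\Delta$ has a 3-colouring whose monochromatic components have $O(\Delta^2)$ vertices if it is planar or has bounded layered treewidth, and $O(\Delta^5)$ vertices if it excludes a fixed minor. We give simpler proofs of both results. The colouring comes from a short lemma that glues two 2-colourings together. For an excluded minor, we show that a bounded number of consecutive breadth-first search layers always has treewidth $O(\sqrt{\Delta})$. This elementary fact replaces both the Graph Minor Structure Theorem and product structure theory, and improves $O(\Delta^5)$ to $O(\Delta^{7/2})$.
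\end{abstract}

\section{Introduction}

Colour the vertices of a graph, allowing neighbours to share a colour. The components of the subgraphs induced by the colour classes are the \emph{monochromatic components}. If none of them has more than $c$ vertices, the colouring has \emph{clustering} $c$; see \cite{WoodSurvey} for background. This paper is about 3-colourings whose clustering depends only on the maximum degree $\Delta$.

We begin with planar graphs. Answering a question from \cite{KMRV}, Esperet and Joret \cite{EJ} obtained clustering $\Delta^{O(\Delta)}$, and Liu and Wood \cite{LW} obtained $O(\Delta^{37})$. Dujmovi\'c, Esperet, Morin, Walczak and Wood \cite{DEMWW} reached $O(\Delta^2)$, and more generally $O(\ell^3\Delta^2)$ for layered treewidth $\ell$. (A different approach to graphs on surfaces, which also handles lists, is due to Dvo\v{r}\'ak and Norin \cite{DN}.) The shortest proof of the quadratic bound that we know is in \cite[Appendix~A]{DEMWW}.

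Section~\ref{Planar} reproves these bounds (Corollaries~\ref{PlanarCor} and~\ref{LayeredCor}). We keep an idea from \cite{DEMWW}: 2-colour twice, and contract pieces of the first colouring before finding the second. There, the second colouring is applied to windows of layers, and is then reconciled with fixed colours between the windows. We instead cut the graph into two halves and spend the third colour near the cut. This lets us give all remaining ends of cut edges the colour of their own half, after which the halves do not interact. The resulting lemma does not mention layers, and its proof needs no case analysis.

The larger saving concerns excluded minors. Liu and Oum \cite{LO} proved that here too three colours give clustering bounded in terms of $\Delta$, and the bound $O(\Delta^5)$ is from \cite{DEMWW}. That proof starts from the Graph Minor Structure Theorem \cite{RS16}, adapts it to bounded degree, applies the layered partitions of \cite{DJMMUW} to each almost-embeddable piece, removes apex vertices by folding layers, and carries the result through clique-sums. Recent work on these graphs also rests on the structure theorem \cite{DHMW}. For example, Brada\v{c}, Fox, Steiner, Sudakov and Zhang \cite{BFSSZ} use its polynomial version \cite{GSW} to get clustering polynomial in $t$ and $\Delta$ for $K_t$-minor-free graphs.

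Section~\ref{Minors} shows that none of this machinery is needed for the colouring theorem: an arbitrary breadth-first search layering already works (Theorem~\ref{BFS}). The proof uses only Menger's theorem and the sparsity of minor-free graphs. It gives clustering $O(\Delta^{7/2})$, with a constant polynomial in $t$ (Theorem~\ref{MinorThm}). To our knowledge, this is the first proof of the Liu--Oum theorem that avoids the structure theorem. We do not reprove the product structure theorem of \cite{DEMWW}, since our route does not pass through it.

\section{Planar Graphs and Generalisations}
\label{Planar}

Graphs are finite and simple, and $\N:=\{1,2,\dots\}$. For a vertex set $S$, let $N(S)$ consist of the vertices outside $S$ with a neighbour in $S$.

\subsection{Treewidth}

A \emph{tree-decomposition} of $G$ assigns a \emph{bag} of vertices to each node of a tree, so that each edge of $G$ lies within a bag, and the nodes whose bags contain any given vertex form a non-empty subtree. The \emph{treewidth} of $G$ is less than $k$ if this can be done with bags of size at most $k$. Treewidth does not increase under taking minors, and it is attained on some component. We also use the standard separator property \cite{RS2}: if $G$ has treewidth less than $k$ and $S\subseteq V(G)$, then $G=G_1\cup G_2$ for subgraphs that share at most $k$ vertices and each contain at least $|S|/3$ vertices of $S$.

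The next lemma is due to Alon, Ding, Oporowski and Vertigan \cite{ADOV}. To be self-contained we include the known proof, which comes from work on tree-partitions \cite{DO,Wood09,DW}.

\begin{lem}[\cite{ADOV}]
\label{Two}
For $k,\Delta\in\N$, every graph $G$ of treewidth less than $k$ and maximum degree at most $\Delta$ has a $2$-colouring with clustering $24k\Delta$.
\end{lem}

\begin{proof}
We prove more, by induction on $|V(G)|$: any set $S$ of at most $12k\Delta$ vertices can be required to be red, with the red components that meet $S$ having at most $\max\{|S|,\,2|S|-4k\}$ vertices in total. We may assume that $G$ and $S$ are non-empty.

If $|S|\leq 12k$, apply induction to $G-S$ and $N(S)$, swap the two colours, and colour $S$ red.

Otherwise, take $G_1,G_2$ from the separator property. Let $X:=V(G_1)\cap V(G_2)$ and $S_i:=(S\cap V(G_i))\cup X$. Then $4k<|S_i|\leq\frac23|S|+k<|S|$. In particular $G_i$ misses a vertex of $S$, so induction applies to $G_i$ and $S_i$. The two colourings agree on $X$, and we combine them. A monochromatic component that avoids $S\cup X$ lies in $G_1$ or $G_2$. The others have total size at most $(2|S_1|-4k)+(2|S_2|-4k)\leq 2|S|-4k\leq 24k\Delta$, since $|S_1|+|S_2|\leq|S|+2k$.
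\end{proof}

\subsection{Key Lemma}

\begin{lem}
\label{Glue}
Let $k,\Delta\in\N$, and let $G$ be a graph of maximum degree at most $\Delta$ whose vertices are split into two parts $A_0,A_1$. Let $W_j$ be the set of vertices within distance $j$ of the part not containing them. If $G[A_0]$, $G[A_1]$ and $G[W_3]$ have treewidth less than $k$, then $G$ has a $3$-colouring with clustering $(24k)^3\Delta^2$.
\end{lem}

\begin{proof}
By Lemma~\ref{Two}, $G[W_3]$ has a 2-colouring with clustering $c:=24k\Delta$. Give one of its classes colour $2$ and delete that class, keeping the names $G,A_s,W_j$ for what remains. Now each component of $G[W_3]$ has at most $c$ vertices.

Fix $s\in\{0,1\}$, and call the components of $G[A_s\cap W_2]$ \emph{blobs}. A blob together with its neighbours is connected and lies in $W_3$, so it has at most $c$ vertices. Contracting each blob in $G[A_s]$ therefore gives a graph of maximum degree at most $c$ and treewidth less than $k$. Colour this graph with $0$ and $1$ by Lemma~\ref{Two}, and undo the contractions. This colours $G[A_s]$ with clustering $24kc\cdot c=(24k)^3\Delta^2$, and every blob is monochromatic.

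Now recolour $A_s\cap W_1$ with $s$. Every edge of $G[A_s]$ with an end in $W_1$ lies in a blob, so it was already monochromatic. Hence no new monochromatic edge appears in $G[A_s]$, and the clustering does not grow. Once this is done for both values of $s$, every edge between $A_0$ and $A_1$ has ends coloured $0$ and $1$.
\end{proof}

\subsection{Layered Treewidth}

A \emph{layering} of $G$ splits $V(G)$ into \emph{layers} $V_0,V_1,\dots$ so that each edge lies within one layer or joins consecutive layers. In a \emph{BFS layering} of a connected graph, $V_i$ consists of the vertices at distance $i$ from a chosen root.

\begin{cor}
\label{Seven}
Let $k,\Delta\in\N$. If a graph of maximum degree at most $\Delta$ has a layering in which any seven consecutive layers induce treewidth less than $k$, then it has a $3$-colouring with clustering $(24k)^3\Delta^2$.
\end{cor}

\begin{proof}
Group the layers into blocks of seven, and put the blocks alternately into $A_0$ and $A_1$. The set $W_3$ misses the middle layer of every block. So each component of $G[A_0]$, $G[A_1]$ or $G[W_3]$ lies within seven consecutive layers, and Lemma~\ref{Glue} applies.
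\end{proof}

With the constant $20$ used in \cite{DEMWW} in place of our $24$ in Lemma~\ref{Two}, the same proof gives their bound $8000k^3\Delta^2$. The next two corollaries are deduced as in their paper.

\begin{cor}
\label{PlanarCor}
Planar graphs of maximum degree at most $\Delta\in\N$ have $3$-colourings with clustering $O(\Delta^2)$.
\end{cor}

\begin{proof}
Take a BFS layering of each component. Given seven consecutive layers, delete all later layers and contract all earlier ones to a vertex. The result is planar with radius at most $7$. Planar graphs of radius $r$ have treewidth at most $3r+1$ \cite{RS3}, so Corollary~\ref{Seven} applies with $k=23$.
\end{proof}

A graph has \emph{layered treewidth} at most $\ell$ if it has a layering and a tree-decomposition in which each bag has at most $\ell$ vertices in each layer. Corollary~\ref{Seven} then applies with $k=7\ell$.

\begin{cor}
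\label{LayeredCor}
Graphs of layered treewidth at most $\ell\in\N$ and maximum degree at most $\Delta\in\N$ have $3$-colourings with clustering $O(\ell^3\Delta^2)$.
\end{cor}

One may take $\ell=2g+3$ for Euler genus $g$, and $\ell=O(1)$ when a fixed apex graph is excluded as a minor \cite{DMW}. For graphs drawn on a surface of Euler genus $g$ with at most $p$ crossings per edge, one may take $\ell=O((g+1)(p+1))$ \cite{DEW}.

\section{Excluded Minors}
\label{Minors}

It remains to bound the treewidth of a few consecutive BFS layers. A \emph{linkage} is a set of pairwise disjoint paths. A \emph{crossing} of linkages $\PP$ and $\QQ$ is a pair $(P,Q)\in\PP\times\QQ$ such that $P$ and $Q$ share a vertex. We show that large treewidth forces two linkages with quadratically many crossings, whereas a few BFS layers allow only linearly many.

\subsection{Treewidth and Crossings}

The first lemma combines two known arguments: the construction of meshes by Diestel, Jensen, Gorbunov and Thomassen \cite{DJGT}, and the random choice of paths by Reed and Wood \cite{RW}. Compare the proof of the linear grid theorem by Kawarabayashi and Kobayashi \cite{KK}. We can stop well before a grid is found.

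\begin{lem}
\label{Many}
Let $t\geq3$ and $n\geq1$ be integers, and let $G$ be $K_t$-minor-free. If any two linkages of $n$ paths in $G$ have fewer than $n^2/t^4$ crossings, then $G$ has treewidth less than $(t+1)n$.
\end{lem}

\begin{proof}
Call $C\subseteq V(G)$ \emph{guarded} if $N(C)$ is covered by disjoint sets $X_1,\dots,X_t\subseteq V(G)\setminus C$, each connected or empty, and each containing at most $n$ vertices of $N(C)$. We show by induction on $|C|$ that if $C$ is guarded, then $G[C\cup N(C)]$ has a tree-decomposition with bags of size at most $(t+1)n$, one of which contains $N(C)$. The lemma is the case $C=V(G)$.

Assume $C\neq\emptyset$, and write $Z:=N(C)$ and $Z_i:=Z\cap X_i$. It suffices to find $S\subseteq C\cup Z$ with $|S|\leq n$ such that every component $D$ of $G[C\setminus S]$ is guarded and differs from $C$. Indeed, $N(D)\subseteq Z\cup S$, so the decompositions given by induction can all be attached to a new bag $Z\cup S$.

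Suppose that $|Z_i|<n$ for some $i$. If $Z_i\neq\emptyset$, add to $X_i$ a vertex $v\in C$ with a neighbour in $Z_i$. If $Z_i=\emptyset$, replace $X_i$ by $\{v\}$ for any $v\in C$. In both cases $S:=\{v\}$ works. So assume that $|Z_i|=n$ for all $i$.

Suppose that for all $i<j$, the graph $G_{ij}:=G[C\cup Z_i\cup Z_j]$ has a linkage of $n$ paths from $Z_i$ to $Z_j$. Their internal vertices lie in $C$. Choose one path from each linkage, uniformly and independently. There are fewer than $t^4$ pairs of linkages, and for each pair the chosen paths meet with probability less than $t^{-4}$. So some choice is pairwise disjoint. Together with $X_1,\dots,X_t$ it gives a $K_t$ minor, a contradiction.

By Menger's theorem, some $G_{ij}$ thus has a set $S$ of fewer than $n$ vertices that meets all $Z_i$--$Z_j$ paths. Take $S$ minimal, and let $D$ be a component of $G[C\setminus S]$. By symmetry, assume that the component of $G_{ij}-S$ containing $D$ misses $Z_j$. Then $D$ has no neighbour in the non-empty set $Z_j\setminus S$, so $D\neq C$. By minimality, each $v\in S\setminus Z_i$ lies on a $Z_i$--$Z_j$ path in $G_{ij}$ that avoids $S\setminus\{v\}$. The part of this path from $v$ to $Z_j$ avoids $Z_i$ and $D$. Add all these parts to $X_j$. Then $X_j$ is still connected and disjoint from the other sets, it contains $S\setminus Z_i$, and $X_j\cap N(D)\subseteq S$. Hence $D$ is guarded.
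\end{proof}

\subsection{Crossings in BFS Layers}

By a theorem of Mader \cite{Mader}, for each $t$ there is $d=d(t)\in\N$ such that every $K_t$-minor-free graph $F$ has at most $d|V(F)|$ edges. One may take $d=O(t\sqrt{\log t})$ \cite{Kostochka,Thomason}.

The next lemma is the main new ingredient. Bounded degree lets us cut a BFS tree into many pieces, each containing many crossings. Such a piece touches many paths of one of the two linkages, and too many such pieces would give a dense minor. Paths to a root are played against a grid in a related way in work on apex-minor-free graphs; see Hendrey and Wood \cite{HW}.

\begin{lem}
\label{Few}
Let $G$ be a connected $K_t$-minor-free graph of maximum degree at most $\Delta\in\N$, and let $L$ be the union of $r$ consecutive layers of a BFS layering. Any two linkages $\PP,\QQ$ of $n\geq1$ paths in $G[L]$ have at most $200d^2r^2n\sqrt{\Delta}$ crossings.
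\end{lem}

\begin{proof}
Let $T$ be a rooted BFS spanning tree for the layering. For each crossing $(P,Q)$, mark one vertex of $P\cap Q$. Distinct crossings give distinct marked vertices. \emph{Keep} each member of $\PP$ and each member of $\QQ$ independently with probability $1/r$. Call a marked vertex $v$ \emph{good} if its own two paths are kept and no other kept path contains an ancestor of $v$. At most $r-1$ proper ancestors of $v$ lie in $L$, so $v$ is good with probability at least $r^{-2}(1-1/r)^{2(r-1)}\geq(er)^{-2}$. Fix an outcome in which at least this fraction of the marked vertices is good. Since $24e^2<200$, it suffices to show that at most $24d^2n\sqrt{\Delta}$ vertices are good.

As long as possible, take a deepest vertex of the remaining tree whose subtree has at least $16d^2$ good vertices, and cut that subtree off. This produces disjoint subtrees $T_1,\dots,T_s$ and leaves fewer than $16d^2$ good vertices. The root of $T_i$ has at most $\Delta$ children, so the number $m_i$ of good vertices in $T_i$ satisfies
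\[
4d\leq\sqrt{m_i}\leq 4d\sqrt{\Delta}.
\]
Say these good vertices lie on $a_i$ paths of $\PP$ and $b_i$ paths of $\QQ$. Then $a_ib_i\geq m_i$, so $a_i+b_i\geq2\sqrt{m_i}$.

If the root of $T_i$ lies on a kept path of $\PP$, then $a_i=1$ by the definition of good. Otherwise, delete from $T_i$ the vertices of all kept paths of $\PP$, and let $R_i$ be the component containing the root of $T_i$. On the way from that root down to a good vertex $v$, the only kept path of $\PP$ that we meet is the one containing $v$. So $R_i$ is adjacent to all $a_i$ paths. Contracting each $R_i$ and each kept path of $\PP$ gives a minor with at most $n+s$ vertices and at least $\sum_i(a_i-1)$ edges. Hence $\sum_i a_i\leq d(n+s)+s\leq dn+2ds$.

The same bound holds for $\sum_i b_i$. Therefore
\[
\sum_i\sqrt{m_i}\;\leq\; dn+2ds\;\leq\; dn+\tfrac12\sum_i\sqrt{m_i},
\]
so $\sum_i\sqrt{m_i}\leq2dn$. The number of good vertices is thus at most
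\[
16d^2+\sum_i m_i\;\leq\;16d^2+4d\sqrt{\Delta}\cdot2dn\;\leq\;24d^2n\sqrt{\Delta}.\qedhere
\]
\end{proof}

\subsection{Excluding a Minor}

\begin{thm}
\label{BFS}
Let $t\geq3$, and let $G$ be a connected $K_t$-minor-free graph of maximum degree at most $\Delta\in\N$. In every BFS layering of $G$, any $r$ consecutive layers induce a subgraph of treewidth $O(d^2t^5r^2\sqrt{\Delta})$.
\end{thm}

\begin{proof}
Let $n$ be the least integer exceeding $200d^2r^2t^4\sqrt{\Delta}$. By Lemma~\ref{Few}, any two linkages of $n$ paths in the subgraph have fewer than $n^2/t^4$ crossings. By Lemma~\ref{Many}, its treewidth is less than $(t+1)n$.
\end{proof}

\begin{thm}
\label{MinorThm}
For $t\geq3$, every $K_t$-minor-free graph of maximum degree at most $\Delta\in\N$ has a $3$-colouring with clustering $O(t^{21}(\log t)^3\Delta^{7/2})$. In particular, excluding any fixed graph as a minor gives clustering $O(\Delta^{7/2})$.
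\end{thm}

\begin{proof}
By Theorem~\ref{BFS} with $r=7$, Corollary~\ref{Seven} applies to each component with $k=O(t^7\log t\cdot\sqrt{\Delta})$. For the last claim, a graph with no $H$ minor has no $K_t$ minor for $t\geq|V(H)|$.
\end{proof}

\section{Open Problem}

Does excluding a fixed minor give 3-colourings with clustering $O(\Delta^2)$, as in the planar case? A better layering alone will not achieve this, because the factor $\sqrt{\Delta}$ in Theorem~\ref{BFS} is necessary. For $\Delta\geq9$, add a dominating vertex to the $\lfloor\sqrt{\Delta}\rfloor\times\lfloor\sqrt{\Delta}\rfloor$ grid. This graph is $K_6$-minor-free, has maximum degree at most $\Delta$ and treewidth at least $\lfloor\sqrt{\Delta}\rfloor$, and occupies at most three consecutive layers of any layering.

\end{document}
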